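\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\tn}[1]{|||#1|||}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short route from boundaries to smooth norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bible's theorem on $C^k$ smooth approximation of the norm of an injective tensor product. It uses one semicontinuous function on the dual ball and one sequence of separated sets. In the last section, the polyhedral renorming theorem of Fonf, Pallar\'es, Smith and Troyanski is read off from the same construction.
\end{abstract}

\maketitle

\section{Introduction}

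All Banach spaces below are real and non-zero. For $k\in\mathbb N\cup\{\infty\}$, a norm is \emph{$C^k$ smooth} if it is of class $C^k$, in the sense of Fr\'echet, away from the origin. A norm $\tn{\cdot}$ \emph{$\varepsilon$-approximates} $\|\cdot\|$ if $(1-\varepsilon)\|x\|\le\tn{x}\le(1+\varepsilon)\|x\|$ for every $x$. We are interested in obtaining smooth approximations of a norm from the functionals at which it is attained.

\begin{definition}
A \emph{boundary} of a Banach space $X$ is a set $E\subseteq B_{X^*}$ such that every $x\in X$ satisfies $f(x)=\|x\|$ for some $f\in E$.
\end{definition}

Two basic results in this direction are due to H\'ajek, and to H\'ajek and Haydon. In the second, \emph{$\sigma$-discrete} means a countable union of relatively discrete subsets.

\begin{thm}[{\cite[Theorem 1]{hajek}}]\label{h}
If some norm $\sigma$-compact subset of $B_{X^*}$ is a boundary of $X$, then for every $\varepsilon>0$ the norm of $X$ is $\varepsilon$-approximated by a $C^\infty$ smooth norm.
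\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{hh}}]\label{hh}
The same conclusion holds for the supremum norm of $C(K)$, whenever $K$ is a $\sigma$-discrete compact Hausdorff space.
\end{thm}

Bible \cite[Theorem 2.1]{bible} found a common generalisation, stated below as Theorem~\ref{main}. Its hypothesis involves a notion introduced by Fonf, Pallar\'es, Smith and Troyanski.

\begin{definition}[{\cite[Definition 5]{pieces}}]
A set $E\subseteq X^*$ is \emph{$w^*$-locally relatively compact}, or \emph{$w^*$-LRC}, if each of its points lies in a $w^*$-open set $U$ for which $E\cap U$ is relatively norm compact.
\end{definition}

\begin{example}\label{eg}
Norm compact sets are $w^*$-LRC, and so are sets that are relatively discrete in the $w^*$-topology. The property passes to subsets.
\end{example}

Bible's theorem has since been applied in \cite{bs,smith,st}, but we know of no proof other than the original one, which follows that of \cite[Theorem 7]{pieces}. There the given $w^*$-LRC sets are enlarged, made disjoint, cut into differences of norm closed sets and re-enumerated. A weight is built from the $w^*$-closures of the resulting pieces and is controlled by a chain of numerical estimates, divided into cases. Smoothness then comes from two lemmas on generalised Orlicz norms.

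We show that neither the cutting nor the estimates are needed. Our weight is a plain sum of indicator functions, taken over the $w^*$-closures of the given sets. It remains semicontinuous when any one term is deleted, and this fact replaces the estimates. The proof relies only on the Hahn--Banach, Banach--Alaoglu and implicit function theorems, and on Zorn's lemma.

We end this section with the facts about tensor products that will be used. The injective tensor product $Z=X\otimes_\varepsilon Y$ is the completion of $X\otimes Y$ under the norm
\[
\Big\|\sum_{i=1}^m x_i\otimes y_i\Big\|
=\sup\Big\{\sum_{i=1}^m f(x_i)q(y_i): f\in B_{X^*},\ q\in B_{Y^*}\Big\}.
\]
For $f\in X^*$ and $q\in Y^*$, the rules $x\otimes y\mapsto f(x)y$ and $x\otimes y\mapsto q(y)x$ define operators $f^Y:Z\to Y$ and $q^X:Z\to X$, of norm at most $\|f\|$ and $\|q\|$ respectively. They satisfy $q\circ f^Y=f\circ q^X$. Define a seminorm on $Z$ by
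\[
p_f(u)=\|f^Y(u)\|_Y .
\]
The next lemma is standard; compare \cite{haydon} and \cite[Section 1]{bible}.

\begin{lem}\label{tensor}
Let $u\in Z$.
\begin{enumerate}[\upshape(i)]
\item For $f,g\in X^*$, we have $p_f(u)\le\|f\|\,\|u\|$ and $|p_f(u)-p_g(u)|\le\|f-g\|\,\|u\|$.
\item The function $f\mapsto p_f(u)$ is $w^*$-continuous on $B_{X^*}$.
\item If $E$ is a boundary of $X$, then $\|u\|=p_f(u)$ for some $f\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $f\mapsto f^Y$ is linear and $\|f^Y\|\le\|f\|$. Part (ii) and the formula $\|u\|=\sup_{f\in B_{X^*}}p_f(u)$ are clear for $u\in X\otimes Y$. Both extend to $Z$ by density, since $|p_f(u)-p_f(v)|\le\|u-v\|$ for all $f\in B_{X^*}$.

By (ii), this supremum is attained at some $f_0\in B_{X^*}$. Choose $q\in B_{Y^*}$ with $q(f_0^Y(u))=\|u\|$, and then $f\in E$ with $f(q^X(u))=\|q^X(u)\|$. Part (iii) follows from
\[
\|u\|=f_0(q^X(u))\le f(q^X(u))=q(f^Y(u))\le p_f(u)\le\|u\|.\qedhere
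\]
\end{proof}

\section{Main Result}

\begin{thm}[{\cite[Theorem 2.1]{bible}}]\label{main}
Let $X$ and $Y$ be Banach spaces, where the norm of $Y$ is $C^k$ smooth for some $k\in\mathbb N\cup\{\infty\}$. Suppose that some boundary of $X$ lies in a $\sigma$-$w^*$-compact set $E=\bigcup_{n=1}^\infty E_n\subseteq X^*$, with each $E_n$ being $w^*$-LRC. Then, for every $\varepsilon>0$, there is a $C^k$ smooth norm $\tn{\cdot}$ on $Z=X\otimes_\varepsilon Y$ such that
\[
\|u\|\le\tn{u}\le(1+\varepsilon)\|u\|\qquad(u\in Z).
\]
\end{thm}

Several ingredients of the proof are borrowed. The function $t$ below is an additive form of the weight in the proof of \cite[Theorem 5.1]{hh}, and Claim~3 adapts the limiting argument given there for $\sigma$-discrete compacta. The final use of the implicit function theorem also follows \cite{hh}. The opening reduction, the inclusion \eqref{closure} and the idea of combining a weight with separated nets come from \cite{pieces}. The seminorms $p_f$ serve as coordinates in \cite{haydon,bible}. Our contribution is to attach the weight to the original sets and the nets to the levels $n(f)$ defined below, so that the argument of H\'ajek and Haydon works in general with no further decomposition.

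\begin{proof}
Write $E=\bigcup_m K_m$ with each $K_m$ being $w^*$-compact, and replace the sets $E_n$ by the countably many sets $E_n\cap K_m\cap B_{X^*}$. In this way we may assume that $E$ is a boundary and that
\[
F_n:=\overline{E_n}^{w^*}\subseteq E\qquad\text{for all } n.
\]
Fix numbers $\delta_n>0$ with $2\sum_n\delta_n=\varepsilon/(1+\varepsilon)$, and define
\[
t(f)=1-2\sum_{n=1}^\infty\delta_n\ind_{F_n}(f)\qquad(f\in B_{X^*}).
\]
Then $(1+\varepsilon)^{-1}\le t\le1$. Moreover $t=1$ outside $E$, and $t\le1-2\delta_n$ on $F_n$.

Given $f\in E$, let its \emph{level} $n(f)$ be the least $n$ with the following property: $f\in F_n$, and $F_n\cap U$ is relatively norm compact for some $w^*$-open $U\ni f$. Such an $n$ exists. Indeed, take $n$ with $f\in E_n$ and a $w^*$-open $U\ni f$ for which the norm closure $M$ of $E_n\cap U$ is norm compact. Then $M$ is $w^*$-compact, hence $w^*$-closed, and so
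\begin{equation}\label{closure}
F_n\cap U\subseteq\overline{E_n\cap U}^{w^*}\subseteq M.
\end{equation}

Give $E$ the metric
\[
d(f,g)=\|f-g\|+|t(f)-t(g)|.
\]
By Zorn's lemma, choose a maximal set $\Gamma_n\subseteq\{f\in E:n(f)=n\}$ whose distinct points are at $d$-distance at least $\delta_n$ from each other. Put $\Gamma=\bigcup_n\Gamma_n$ and
\[
C=\{u\in Z: p_h(u)\le t(h)+\delta_{n(h)}\text{ for all }h\in\Gamma\}.
\]

\medskip
\noindent{\bf Claim 1.} \emph{Each $f\in E$ lies in a $w^*$-open set $U$ such that $\Gamma\cap F_{n(f)}\cap U$ is finite.}

Let $n=n(f)$ and take $U$ as in the definition of the level. The same set $U$ shows that every point of $F_n\cap U$ has level at most $n$. Hence $F_n\cap U$ misses $\Gamma_j$ for all $j>n$. Also, $F_n\cap U$ is totally bounded in norm and $t$ is bounded, so $F_n\cap U$ is totally bounded for $d$. It therefore contains only finitely many points of each of $\Gamma_1,\dots,\Gamma_n$.

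\medskip
\noindent{\bf Claim 2.} \emph{If $u\in C$, then $\|u\|<1$ and}
\begin{equation}\label{gap}
p_f(u)-t(f)<2\delta_{n(f)}\qquad(f\in E).
\end{equation}

Suppose first that $\|u\|\le1$. Let $f\in E$ and $n=n(f)$. By maximality, some $h\in\Gamma_n$ satisfies $d(f,h)<\delta_n$. Lemma~\ref{tensor}(i) gives
\[
p_f(u)-t(f)\le p_h(u)-t(h)+d(f,h)<2\delta_n,
\]
which is \eqref{gap}. As $f\in F_n$, it follows that $p_f(u)<t(f)+2\delta_n\le1$. This holds for every $f\in E$, so $\|u\|<1$ by Lemma~\ref{tensor}(iii). Thus $C$ misses the unit sphere. Since $C$ is convex and contains $0$, it has no point of norm greater than $1$ either.

\medskip
\noindent{\bf Claim 3.} \emph{If $u\in C$, then there is $\eta>0$ such that $p_h(u)<t(h)-\eta$ for all but finitely many $h\in\Gamma$.}

Give $B_{X^*}$ the $w^*$-topology and consider the function
\[
s(g)=p_g(u)-t(g)=p_g(u)-1+2\sum_{j=1}^\infty\delta_j\ind_{F_j}(g)\qquad(g\in B_{X^*}).
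\]
The series converges uniformly and each $F_j$ is closed. Together with Lemma~\ref{tensor}(ii), this shows that $s$ is upper semicontinuous. For the same reason, so is $s_n=s-2\delta_n\ind_{F_n}$, which is obtained by deleting the $n$th term.

By compactness, it is enough to find, for each $f\in B_{X^*}$, a neighbourhood $W$ of $f$ and a number $\eta_f>0$ such that $s<-\eta_f$ at all but finitely many points of $\Gamma\cap W$.

If $f\notin E$, then $s(f)\le\|u\|-1<0$ by Claim~2. Take $\eta_f=-s(f)/2$ and $W=\{s<-\eta_f\}$.

If $f\in E$, let $n=n(f)$. Then $s_n(f)<0$ by \eqref{gap}. Take $\eta_f=-s_n(f)/2$ and $W=U\cap\{s_n<-\eta_f\}$, with $U$ as in Claim~1. Only finitely many points of $\Gamma\cap W$ lie in $F_n$, and at all the others $s=s_n<-\eta_f$. This proves the claim.

\medskip
We now define the norm. Fix a non-decreasing convex $C^\infty$ function $\phi:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,0]$ and has $\phi(1)>1$. Set
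\[
\Phi(u)=\sum_{h\in\Gamma}\phi\left(\frac{p_h(u)-t(h)}{\delta_{n(h)}}\right)\in[0,\infty],
\qquad D=\{u\in Z:\Phi(u)\le1\}.
\]
Each summand is even and convex. It is also of class $C^k$ on $Z$, because $p_h$ is $C^k$ where it is positive, while the summand vanishes on the open set where $p_h<t(h)$. Hence $\Phi$ is even, convex and lower semicontinuous, and $D$ is symmetric, convex and closed.

Since $t\ge(1+\varepsilon)^{-1}$, the function $\Phi$ vanishes on $(1+\varepsilon)^{-1}B_Z$. Since $\phi(1)>1$, we have $D\subseteq C$. So, by Claim~2,
\begin{equation}\label{balls}
(1+\varepsilon)^{-1}B_Z\subseteq D\subseteq C\subseteq B_Z.
\end{equation}
Therefore $D$ is the closed unit ball of a norm $\tn{\cdot}$ satisfying the required inequalities.

By homogeneity, it remains to check that $\tn{\cdot}$ is $C^k$ near each $u$ with $\tn{u}=1$. Such a point belongs to $C$; take $\eta$ from Claim~3. If $\|v-u\|<\eta$, then $p_h(v)\le p_h(u)+\eta<t(h)$ for all $h$ outside a finite subset of $\Gamma$ that does not depend on $v$. So near $u$ the function $\Phi$ is a finite sum, and is of class $C^k$. In particular $\Phi(u)=1$, for otherwise continuity would give $\lambda u\in D$ for some $\lambda>1$.

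By convexity, $\Phi'(u)(u)\ge\Phi(u)-\Phi(0)=1$. Thus the map $(v,r)\mapsto\Phi(v/r)$, which is $C^k$ near $(u,1)$, has non-zero partial derivative in $r$ at that point. The implicit function theorem provides a positive $C^k$ function $r$, defined near $u$, with $\Phi(v/r(v))=1$. Finally, any $w$ with $\Phi(w)=1$ has $\tn{w}=1$, because $w\in D$ and convexity gives $\Phi(\lambda w)\ge\lambda>1$ for all $\lambda>1$. Hence $\tn{v}=r(v)$ near $u$.
\end{proof}

\section{Applications}

The scalar case of the theorem is the one used in \cite{bs,st}.

\begin{cor}[{\cite[Corollary 3.1]{bible}}]\label{scalar}
If $X$ is as in Theorem~\ref{main}, then for every $\varepsilon>0$ its norm is $\varepsilon$-approximated by a $C^\infty$ smooth norm.
\end{cor}

\begin{proof}
Take $Y=\mathbb R$, so that $Z=X$.
\end{proof}

As observed in \cite{bible}, both of the earlier theorems from the introduction follow.

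\begin{proof}[Proof of Theorems \ref{h} and \ref{hh}]
A norm compact subset of $X^*$ is both $w^*$-compact and $w^*$-LRC, so Corollary~\ref{scalar} gives Theorem~\ref{h}. For Theorem~\ref{hh}, the point evaluations and their negatives form a boundary of $C(K)$ consisting of two $w^*$-homeomorphic copies of $K$. This boundary is $w^*$-compact and $\sigma$-discrete, so Example~\ref{eg} and Corollary~\ref{scalar} apply.
\end{proof}

The set $C$ also yields the polyhedral theorem of \cite{pieces}. A norm is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope. A boundary has \emph{property $(*)$} if $g(x)<1$ whenever $g$ is one of its $w^*$-accumulation points and $x$ is a unit vector.

\begin{cor}[{\cite[Theorem 7]{pieces}}]
If $X$ is as in Theorem~\ref{main}, then for every $\varepsilon>0$ its norm is $\varepsilon$-approximated by a polyhedral norm that has a boundary with property $(*)$.
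\end{cor}

\begin{proof}
Carry out the construction above with $Y=\mathbb R$, so that $p_h(x)=|h(x)|$. Put
\[
A=\left\{\pm\frac{h}{t(h)+\delta_{n(h)}}:h\in\Gamma\right\},
\qquad \|x\|_A=\sup_{a\in A}a(x).
\]
The closed unit ball of $\|\cdot\|_A$ is $C$, so this norm $\varepsilon$-approximates $\|\cdot\|$ by \eqref{balls}.

Let $\|x\|_A=1$ and take $\eta$ from Claim~3. Since $t(h)+\delta_{n(h)}\le1$ for $h\in\Gamma$, we have $a(x)<1-\eta$ for all but finitely many $a\in A$. Hence $A$ is a boundary for $\|\cdot\|_A$ with property $(*)$. As $A$ is bounded, it also follows that near $x$ the norm $\|\cdot\|_A$ is the maximum of finitely many members of $A$. The unit sphere of a finite-dimensional subspace is covered by finitely many such neighbourhoods, so the unit ball of that subspace is a polytope.
\end{proof}

\end{document}
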